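\documentclass[reqno]{amsart}

\usepackage[hmargin=35mm,vmargin=35mm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ul}{\underline}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\BB}{BB}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
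\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Direct Proof of the Modularity of Special 0-Cycles]{A Direct Proof of the Modularity of Special 0-Cycles on Toroidal Compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bruinier, Rosu, and Zemel showed that the special 0-cycles on a toroidal compactification of an orthogonal or unitary Shimura variety, corrected to have degree zero, are the coefficients of a Siegel or Hermitian modular form. We derive this directly from Borcherds' theorem on special divisors, by one argument that covers the orthogonal case and every imaginary quadratic field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kudla's Conjecture and the Boundary}

The modularity of generating series of special cycles was discovered by Hirzebruch and Zagier \cite{HZ} on Hilbert modular surfaces. Kudla and Millson \cite{KM} proved it in the cohomology of orthogonal and unitary Shimura varieties. In \cite{Ku}, Kudla asked whether it also holds in the Chow group, both on the open variety and, after a correction at the boundary, on a toroidal compactification.

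For open orthogonal Shimura varieties, the case of divisors is a theorem of Borcherds \cite{Bo}. Zhang \cite{Zh} deduced from it the case of any codimension under a convergence hypothesis, which was removed by Bruinier and Raum \cite{BR}. The unitary counterparts of the first two results are due to Liu \cite{Liu} (for divisors see also \cite{Ho}). There, convergence was obtained by Xia \cite{Xi} for the five norm-Euclidean imaginary quadratic fields, and general convergence theorems have recently been proved by Raum \cite{Ra} and by Pollack \cite{Po2}.

On toroidal compactifications, divisors are treated in \cite{BZ} and \cite{BHKRY}, and 0-cycles by Bruinier, Rosu, and Zemel in \cite{BRZ}. The survey \cite{GT} describes the state of the problem. The purpose of this paper is to give a simpler proof of the theorems of \cite{BRZ}.

\subsection{The Results}

Following \cite{BRZ}, we speak of \emph{Case 1} when $V$ is a quadratic space of signature $(n,2)$ over $\KK=\QQ$, and of \emph{Case 2} when $V$ is a Hermitian space of signature $(n,1)$ over an imaginary quadratic field $\KK$. Here $n\geq1$. Let $L \subseteq V$ be an even lattice, let $\Gamma$ have finite index in its discriminant kernel, and assume that the associated connected Shimura variety $X$ is not compact. Fix a toroidal compactification $X^{\tor}$. The special 0-cycles $Z(T,\ul{\mu})\in\CH^{n}(X^{\tor})_{\CC}$, whose definition is recalled in Section \ref{Cycles}, form the series
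\[
F(\tau):=\sum_{\ul{\mu}\in(L^{*}/L)^{n}}\sum_{T\geq0}Z(T,\ul{\mu})\,q^{T}\fe_{\ul{\mu}},\qquad q^{T}:=e^{2\pi i\tr(T\tau)}.
\]

We call a point of $X^{\tor}$ \emph{cuspidal} if it lies over a 0-dimensional cusp in Case 1, and if it is a boundary point of a special curve in Case 2. The theorems of \cite{BRZ} are formulated in terms of the common class $[s]$ of these points, introduced by Ma \cite{M} (see Remark \ref{classs}). Whenever this class is defined, let $F^{\circ}$ be the series with the coefficients
\[
Z^{\circ}(T,\ul{\mu}):=Z(T,\ul{\mu})-\deg Z(T,\ul{\mu})\cdot[s].
\]
A series with coefficients in a vector space is called modular if its image under each linear functional converges absolutely to a modular form.

\begin{thm} \label{orth}
In Case 1, $F^{\circ}$ is a Siegel modular form for $\widetilde{\Sp}_{2n}(\ZZ)$, of weight $1+\frac{n}{2}$ and representation $\rho_{L,n}$, with coefficients in $\CH^{n}(X^{\tor})_{\CC}$.
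\end{thm}

\begin{thm} \label{unit}
In Case 2, for any $\KK$, $F^{\circ}$ is a Hermitian modular form for $\operatorname{U}_{n,n}(\ZZ)$, of weight $1+n$ and representation $\rho_{L,n}$, with coefficients in $\CH^{n}(X^{\tor})_{\CC}$.
\end{thm}

Theorem \ref{orth} is Theorem 1.2 of \cite{BRZ}. Theorem \ref{unit} contains Theorems 1.3 and 1.4 there, which assume that $\KK$ is norm-Euclidean, respectively that $F^{\circ}$ converges. We prove both in the following form, which does not involve $[s]$.

\begin{thm} \label{main}
Let $l:\CH^{n}(X^{\tor})_{\CC}\to\CC$ be a linear functional that vanishes on all cuspidal points. Then $l(F)$ is a Siegel (resp.\ Hermitian) modular form of degree $n$, weight $k:=\frac{1}{2}\dim_{\QQ}V$, and representation $\rho_{L,n}$.
\end{thm}

In \cite{BRZ}, a modularity theorem in codimension $n$ is transported from $X$ to $X^{\tor}$. In Case 1 this requires an auxiliary special Chow group, and an adaptation of the proofs of \cite{Zh} and \cite{BR} to that group. It also requires a moving lemma, which rests on the boundary multiplicities of Borcherds products from \cite{BZ}. Case 2 has a separate proof, based on \cite{Liu} and \cite{Xi}.

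We instead pass to the compactification in codimension 1. On each Shimura subvariety, $l$ induces a functional on divisor classes. This functional kills the boundary, because the discriminant function $\Delta$ has no zeros on a 1-dimensional cusp. Borcherds' theorem on the \emph{open} subvariety therefore applies as it stands. Multiplication by a theta function then gives the Fourier--Jacobi coefficients of $l(F)$, and an elementary estimate gives convergence. None of the tools listed in the previous paragraph is needed, and Borcherds' theorem is the only modularity result for cycles that we quote.

Several ideas are borrowed. The factorization of the Fourier--Jacobi coefficients, and the passage from them to the full modular group, are those of Zhang \cite{Zh} (see also \cite{YZZ} and \cite{Liu}). The fact that boundary divisors contribute only multiples of $[s]$ appears in Corollary 4.2 and Lemma A.4 of \cite{BRZ}. The latter is proved there with Borcherds products, and serves to compare two definitions of the cycles. Proving convergence by a quantitative Sturm bound and induction on the determinant is Pollack's method \cite{Po1}, \cite{Po2}. We apply it to Jacobi forms of degree 1, with the index chosen as in the coefficient estimates of B\"{o}cherer and Kohnen \cite{BK}. In this version it needs no fundamental domain except that of $\SL_{2}(\ZZ)$, and no reduction to cusp forms.

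\subsection{Structure of the Paper}

Sections \ref{Forms} and \ref{Cycles} fix the notation and state the results that we quote. Section \ref{Boundary} deals with the boundary, Section \ref{Jacobi} constructs the Jacobi forms, and Section \ref{Modularity} proves the theorems. The estimate that yields convergence is proved in Appendix \ref{Growth}.

\section{Weil Representations and Modular Forms \label{Forms}}

Let $\OO$ be the ring of integers of $\KK$, and put $d:=[\KK:\QQ]$ and $\ee(z):=e^{2\pi iz}$. The form $\langle\cdot,\cdot\rangle$ on $V$ is linear in the first variable. We view $V$ as a rational quadratic space of signature $(dn,2)$ via
\[
(x,y):=\tr_{\KK/\QQ}\langle x,y \rangle,\qquad Q(x):=\tfrac{1}{2}(x,x).
\]
An even lattice $L \subseteq V$ is an $\OO$-lattice with $Q(L)\subseteq\ZZ$, and $L^{*}$ is its dual under $(\cdot,\cdot)$. The moment matrix of a tuple $\ul{x}$ is $Q(\ul{x}):=\frac{d}{2}\big(\langle x_{j},x_{i} \rangle\big)_{i,j}$. (In Case 2, \cite{BRZ} writes $\frac{1}{2}$ in place of $\frac{d}{2}$. We scale $Q$ to match the pairing that defines $L^{*}$, so that $\ee(Q(\mu))$ is well-defined on $L^{*}/L$.)

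\subsection{Degree 1}

Let $M$ be an even $\ZZ$-lattice of signature $(b^{+},b^{-})$. For $y \in M^{*}$ we write $\fe_{y}$ for the basis vector of $\CC[M^{*}/M]$ attached to $y+M$. In the Weil representation $\rho_{M}$, the standard generators of $\widetilde{\SL}_{2}(\ZZ)$ act by the unitary operators
\[
\rho_{M}(T_{1})\fe_{\mu}=\ee\big(Q(\mu)\big)\fe_{\mu},\qquad\rho_{M}(S_{1})\fe_{\mu}=\frac{\ee\big(\frac{b^{-}-b^{+}}{8}\big)}{\sqrt{|M^{*}/M|}}\sum_{\eta \in M^{*}/M}\ee\big(-(\mu,\eta)\big)\fe_{\eta}.
\]
Orthogonal sums of lattices correspond to tensor products. If $M \subseteq L$ has finite index, define $\pr:\CC[M^{*}/M]\to\CC[L^{*}/L]$ by sending $\fe_{y}$ to $\fe_{y}$ for $y \in L^{*}$, and to 0 otherwise. By orthogonality of the characters of $L/M$, this map intertwines $\rho_{M}$ and $\rho_{L}$.

Let $E$ be a positive definite real quadratic space. We say that a function $\phi$ on $\HH_{1} \times E_{\CC}$, where $\HH_{1}$ is the upper half-plane, satisfies the \emph{Jacobi equations} of weight $\kappa$ for $\rho_{M}$ if
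\begin{equation} \label{Jaceq}
\phi(\sigma+1,z)=\rho_{M}(T_{1})\phi(\sigma,z),\qquad\phi\big(-\tfrac{1}{\sigma},\tfrac{z}{\sigma}\big)=\sigma^{\kappa}\ee\big(\tfrac{Q(z)}{\sigma}\big)\rho_{M}(S_{1})\phi(\sigma,z).
\end{equation}
For positive definite $M$ and $E=M_{\RR}$, Poisson summation gives these equations, with $\kappa=\frac{1}{2}\operatorname{rk}M$, for the theta function
\[
\theta_{M}(\sigma,z):=\sum_{y \in M^{*}}\ee\big(Q(y)\sigma+(y,z)\big)\fe_{y}.
\]

\subsection{Degree $n$}

We write $\HH_{n}$ for the Siegel upper half-space in Case 1 and for the Hermitian one in Case 2. The representation $\rho_{L,n}$ on $\CC[(L^{*}/L)^{n}]=\CC[L^{*}/L]^{\otimes n}$ is defined on the three standard types of generators of $\widetilde{\Sp}_{2n}(\ZZ)$ or $\operatorname{U}_{n,n}(\ZZ)$, as in Section 2 of \cite{BRZ}. Written out, a holomorphic function $f=\sum_{\ul{\mu}}f_{\ul{\mu}}\fe_{\ul{\mu}}$ on $\HH_{n}$, with Fourier expansion supported on $T\geq0$, is modular of weight $k$ and representation $\rho_{L,n}$ if and only if
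\begin{align}
f_{\ul{\mu}}(\tau+B) & =\ee\big(\tr(Q(\ul{\mu})B)\big)f_{\ul{\mu}}(\tau) && \text{for }B=B^{*}\in\operatorname{M}_{n}(\OO), \label{trans} \\
f_{\ul{\mu}}(A\tau A^{*}) & =f_{\ul{\mu}A}(\tau) && \text{for }A\in\operatorname{GL}_{n}(\OO), \label{rot} \\
f(-\tau^{-1}) & =\det(\tau)^{k}\rho_{L}(S_{1})^{\otimes n}f(\tau). \label{inv}
\end{align}
Here $A^{*}$ is the conjugate transpose of $A$. In \eqref{rot}, the power of $\det A$ occurring in $\rho_{L,n}$ has cancelled against the factor of automorphy. In Case 1, the branch of $\sqrt{\det\tau}$ is the one with value $\ee(\frac{n}{8})$ at $iI_{n}$.

\section{Special Cycles and Cuspidal Points \label{Cycles}}

\subsection{The Varieties}

Let $\D$ be one component of the space of isotropic lines $\CC z \subseteq V_{\CC}$ with $(z,\overline{z})<0$ in Case 1, and the space of negative complex lines in $V_{\RR}$ in Case 2. The discriminant kernel of $L$ consists of the automorphisms of $L$ that lie in the identity component of the real isometry group and act trivially on $L^{*}/L$. We have $X=\Gamma\backslash\D$, and $\pi:X^{\tor} \to X^{\BB}$ denotes the map to the Baily--Borel compactification. Let $\LL$ be the tautological line bundle on $X$, let $\LL_{\tor}$ be its canonical extension, and put $\lambda:=c_{1}(\LL_{\tor}^{\vee})$. We identify $\CH^{n}(X^{\tor})$ with $\CH_{0}(X^{\tor})$.

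\emph{From now on $\Gamma$ is neat and $X^{\tor}$ is projective.} This is no loss of generality for Theorem \ref{main}. Indeed, a neat subgroup of finite index and a projective refinement of the cone decomposition give a proper map onto $X^{\tor}$ that takes cuspidal points to cuspidal points. With the usual orbifold multiplicities, the pushforward of the series $F$ upstairs is a non-zero constant multiple of $F$, so it suffices to compose $l$ with this pushforward.

The cusps of $X^{\BB}$ are points, attached to the isotropic lines of $V$, and in Case 1 also open modular curves, attached to the isotropic planes. We use two standard facts about them (see \cite{BB}, and Proposition 3.4 of \cite{Mu}).
\begin{itemize}
\item[(B1)] For sufficiently divisible $m$, the bundle $\LL_{\tor}^{\otimes m}$ is the pullback of a line bundle on $X^{\BB}$, whose restriction to each 1-dimensional cusp is the bundle of elliptic modular forms of weight $m$.
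\item[(B2)] The map from the Shimura variety of a subspace $U \subseteq V$ to $X$ extends to the Baily--Borel compactifications, and takes the cusp of an isotropic line $I \subseteq U$ to the cusp of $I \subseteq V$.
\end{itemize}

\subsection{The Cycles}

Let $W \subseteq V$ be a positive definite $\KK$-subspace, possibly zero. Let $\D_{W}\subseteq\D$ consist of the lines perpendicular to $W$, and let $\Gamma_{W}\subseteq\Gamma$ be the pointwise stabilizer of $W$. Then $X_{W}:=\Gamma_{W}\backslash\D_{W}$ is the smooth Shimura variety of $W^{\perp}$, of dimension $n-\dim W$. It has a finite map to $X$, with image $Z(W)$. An element of $\Gamma$ that preserves $W$ acts on it with finite order, hence trivially by neatness. Thus $X_{W}$ is the normalization of $Z(W)$. We write $\overline{Z(W)}$ for the closure in $X^{\tor}$, and call it a \emph{special curve} if $\dim W=n-1$.

The special 0-cycles are
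\begin{equation} \label{ZT}
Z(T,\ul{\mu}):=\sum_{\ul{x}}\lambda^{n-\dim\KK\ul{x}}\cap\big[\overline{Z(\KK\ul{x})}\big]\in\CH_{0}(X^{\tor})_{\CC},
\end{equation}
where $\ul{x}$ runs over the finitely many $\Gamma$-orbits in $\ul{\mu}+L^{n}$ for which $Q(\ul{x})=T$ and the span $\KK\ul{x}$ is positive definite.

\begin{rmk} \label{classs}
The definition of $F^{\circ}$ presupposes that all cuspidal points have the same class $[s]\in\CH_{0}(X^{\tor})_{\QQ}$. Ma proves this in Case 1 for $n\geq3$ and any $\Gamma$, and in Case 2 for congruence subgroups (Theorems 1.1 and 1.2 and Lemma 5.2 of \cite{M}). His argument also covers congruence subgroups in Case 1 with $n\leq2$. There the fiber over a 0-dimensional cusp is a point or a connected union of rational curves, and any two such fibers are linked by a chain of modular curves, to which the Manin--Drinfeld theorem applies.

In \cite{BRZ}, $[s]$ is described as the class of every point over a 0-dimensional cusp, also in Case 2. If such a class exists then it equals ours. In general it does not exist in Case 2, as is pointed out in \cite{M}, and $s$ is then taken to be cuspidal. Nothing in this remark is used in the proof of Theorem \ref{main}.
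\end{rmk}

The following is the theorem of Borcherds. In it $X$ is allowed to be compact.

\begin{thm} \label{Borcherds}
For every linear functional $l_{1}$ on $\CH^{1}(X)_{\CC}$, the series
\[
l_{1}\big(c_{1}(\LL^{\vee})\big)\fe_{0}+\sum_{y\in\Gamma \backslash L^{*},\ Q(y)>0}l_{1}\big([Z(\KK y)]\big)\ee\big(Q(y)\sigma\big)\fe_{y}
\]
is a holomorphic modular form on $\HH_{1}$ of weight $\frac{1}{2}\dim_{\QQ}V$ and representation $\rho_{L}$.
\end{thm}

Case 1 is the main theorem of \cite{Bo}, combined with the rationality result of \cite{McG}. Case 2 follows by pullback from the orthogonal Shimura variety of $(V,Q)$, since the tautological bundle and the divisors $y^{\perp}$ restrict to their counterparts on the ball (see also \cite{Ho} and Theorem 3.5 of \cite{Liu}).

\section{Divisors at the Boundary \label{Boundary}}

For the rest of the paper we fix a functional $l$ as in Theorem \ref{main}. For a subspace $W \subseteq V$ we set
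\[
c(W):=l\Big(\lambda^{n-\dim W}\cap\big[\overline{Z(W)}\big]\Big)
\]
if $W$ is positive definite, and $c(W):=0$ otherwise. The function $c$ is $\Gamma$-invariant, and \eqref{ZT} gives
\begin{equation} \label{fdef}
f(\tau):=l\big(F(\tau)\big)=\sum_{\ul{x}\in\Gamma\backslash(L^{*})^{n}}c(\KK\ul{x})\,\ee\big(\tr(Q(\ul{x})\tau)\big)\fe_{\ul{x}}.
\end{equation}
In sums of this kind, the finitely many non-zero terms with the same exponential are always collected before convergence is discussed.

The compactification enters the proof only through the next lemma.

\begin{lem} \label{descent}
Let $W$ be positive definite of dimension less than $n$. There is a linear functional $l_{W}$ on $\CH^{1}(X_{W})_{\CC}$ that takes $c_{1}(\LL^{\vee})$ to $c(W)$, and takes the special divisor of each $y \in W^{\perp}$ with $Q(y)>0$ to $c(W+\KK y)$.
\end{lem}

\begin{proof}
Let $g:Y \to X^{\tor}$ be the normalization of $\overline{Z(W)}$, so that $g^{-1}(X)=X_{W}$, and put $p:=\dim Y\geq1$. On $\CH_{p-1}(Y)_{\CC}$ define
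\[
l_{W}(D):=l\big(\lambda^{p-1} \cap g_{*}D\big).
\]
This takes $g^{*}\lambda\cap[Y]$ to $c(W)$ by the projection formula. It takes the closure of the special divisor of $y$ to $c(W+\KK y)$, because $g$ maps this closure birationally onto $\overline{Z(W+\KK y)}$. By the localization sequence (Proposition 1.8 of \cite{Ful}), it remains to show that $l_{W}(B)=0$ for every prime divisor $B \subseteq Y \setminus X_{W}$.

If $p=1$, then $g(B)$ is a cuspidal point. In Case 2 this is the definition. In Case 1 it follows from (B2), since a space of signature $(1,2)$ contains no isotropic plane.

If $p\geq2$, we compute $\lambda^{p-1} \cap g_{*}B$ on the boundary $\partial:=X^{\tor} \setminus X$. In Case 2 the set $\pi(\partial)$ is finite, so $\LL_{\tor}$ is torsion on $\partial$ by (B1), and the class vanishes. In Case 1, let $P\subseteq\partial$ be the closed set of cuspidal points. Take $m$ in (B1) divisible by 12. The modular form $\Delta^{m/12}$ has no zeros on the 1-dimensional cusps, so it trivializes $\LL_{\tor}^{\otimes m}$ on $\partial \setminus P$. Our class therefore restricts to zero in $\CH_{0}(\partial \setminus P)_{\CC}$. By localization it is a linear combination of points of $P$, and $l$ vanishes on these.
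\end{proof}

\section{Jacobi Forms \label{Jacobi}}

For $W$ as in Lemma \ref{descent}, $\sigma\in\HH_{1}$, and $z \in W\otimes_{\QQ}\CC$, we set
\[
\phi_{W}(\sigma,z):=\sum_{y\in\Gamma_{W} \backslash L^{*}}c(W+\KK y)\,\ee\big(Q(y)\sigma+(y,z)\big)\fe_{y}.
\]

\begin{prop} \label{phiW}
The series $\phi_{W}$ converges absolutely and satisfies the Jacobi equations of weight $k$ for $\rho_{L}$. Its coefficient of $\ee\big((\nu+Q(\xi))\sigma+(\xi,z)\big)$ vanishes for $\nu<0$, and is $O_{W}(e^{\nu})$ uniformly in $\xi \in W$.
\end{prop}

\begin{proof}
Put $M_{1}:=L \cap W$ and $M_{2}:=L \cap W^{\perp}$. As $M_{2}$ is primitive in $L$, every $y_{2} \in M_{2}^{*}$ is the orthogonal projection of some $y \in L^{*}$. For $\gamma\in\Gamma_{W}$ we get $\gamma y_{2}-y_{2}=\gamma y-y \in M_{2}$, so $\Gamma_{W}$ lies in the discriminant kernel of $M_{2}$. For $y_{2} \in W^{\perp}$, the space $W+\KK y_{2}$ is positive definite exactly when $y_{2}=0$ or $Q(y_{2})>0$. Hence Theorem \ref{Borcherds}, applied to $X_{W}$ and the functional $l_{W}$, says that
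\[
h(\sigma):=\sum_{y_{2}\in\Gamma_{W} \backslash M_{2}^{*}}c(W+\KK y_{2})\,\ee\big(Q(y_{2})\sigma\big)\fe_{y_{2}}=\sum_{\nu\geq0}h_{\nu}\ee(\nu\sigma)
\]
is a modular form of weight $k-\frac{1}{2}\dim_{\QQ}W$ and representation $\rho_{M_{2}}$.

The group $\Gamma_{W}$ fixes $M_{1}^{*}$, and $W+\KK y$ depends only on the projection of $y$ to $W^{\perp}$. Therefore
\[
\phi_{W}=\pr(\theta_{M_{1}} \otimes h),
\]
where $\pr$ is the intertwining map for $M_{1} \oplus M_{2} \subseteq L$. This gives the convergence and \eqref{Jaceq}. The coefficient in question is $\pr(\fe_{\xi} \otimes h_{\nu})$ if $\xi \in M_{1}^{*}$, and is zero otherwise. Finally, $h_{\nu}=O(e^{\nu})$ because $h$ converges on $\HH_{1}$.
\end{proof}

\section{Siegel and Hermitian Modularity \label{Modularity}}

\begin{proof}[Proof of Theorem \ref{main}]
The matrices $T$ occurring in \eqref{fdef} lie in a lattice. By Proposition \ref{poly} in the appendix, which is deduced from Proposition \ref{phiW}, the coefficients of $f$ grow at most polynomially in $\tr T$. Thus $f$ converges absolutely and locally uniformly on $\HH_{n}$. Equation \eqref{trans} holds term by term. Equation \eqref{rot} follows from the substitution $\ul{x}\mapsto\ul{x}A$, which preserves $\KK\ul{x}$ and turns $Q(\ul{x})$ into $A^{*}Q(\ul{x})A$.

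To prove \eqref{inv}, write $\ul{x}=(\ul{x}',y)$ with $y \in L^{*}$, and put $T':=Q(\ul{x}')$. The inversion $J_{n}$ in the last coordinate is the map
\[
\tau=\begin{pmatrix} \tau' & u \\ w & \sigma \end{pmatrix}\longmapsto J_{n}\tau=\begin{pmatrix} \tau'-uw/\sigma & u/\sigma \\ w/\sigma & -1/\sigma \end{pmatrix},
\]
and its factor of automorphy is $\sigma\in\HH_{1}$. In Case 1, where $w=u^{t}$, put $z:=\sum_{i<n}u_{i}x_{i}$. In Case 2 put $z:=\sum_{i<n}(u_{i}x_{i}^{+}+w_{i}x_{i}^{-})$, where $x^{+}$ and $x^{-}$ are the components of $x$ in the two eigenspaces of $\KK$ on $V\otimes_{\QQ}\CC$. These eigenspaces are isotropic, and we label them so that $(x^{+},y^{-})=\langle x,y \rangle$. In both cases $z\in\KK\ul{x}'\otimes_{\QQ}\CC$, and
\[
\tr\big(Q(\ul{x})\tau\big)=\tr(T'\tau')+Q(y)\sigma+(y,z),\qquad Q(z)=wT'u.
\]
Only tuples $\ul{x}'$ with positive definite span contribute to $f$, and the stabilizer of $\ul{x}'$ is $\Gamma_{\KK\ul{x}'}$. Hence
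\[
f(\tau)=\sum_{T'}\ee\big(\tr(T'\tau')\big)\sum_{\ul{x}'}\fe_{\ul{x}'}\otimes\phi_{\KK\ul{x}'}(\sigma,z),
\]
where the inner sum is over the finitely many orbits of such tuples with moment matrix $T'$.

Replacing $\tau$ by $J_{n}\tau$ replaces $(\sigma,z)$ by $(-1/\sigma,z/\sigma)$. It also multiplies $\ee(\tr(T'\tau'))$ by $\ee(-Q(z)/\sigma)$, which cancels the exponential factor in \eqref{Jaceq}. Proposition \ref{phiW} thus yields
\[
f(J_{n}\tau)=\sigma^{k}\big(1\otimes\cdots\otimes1\otimes\rho_{L}(S_{1})\big)f(\tau).
\]
The same argument applies to the inversion $J_{j}$ in any coordinate $j$. The composition $J_{1} \cdots J_{n}$ is $\tau\mapsto-\tau^{-1}$, and by the cocycle relation the $n$ factors of automorphy multiply to $\det\tau$. In Case 1 the product of their principal square roots equals $\ee(\frac{n}{8})$ at the common fixed point $iI_{n}$, so it is the required branch. We obtain \eqref{inv}.
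\end{proof}

\begin{proof}[Proof of Theorems \ref{orth} and \ref{unit}]
Let $l^{\circ}$ be any linear functional on $\CH^{n}(X^{\tor})_{\CC}$. The functional $l(Z):=l^{\circ}(Z-\deg Z\cdot[s])$ vanishes on the cuspidal points, and $l^{\circ}(F^{\circ})=l(F)$. So Theorem \ref{main} applies.
\end{proof}

\appendix

\section{Growth of the Coefficients \label{Growth}}

The convergence of $f$ could also be obtained from Proposition \ref{phiW} by quoting the general theorems of \cite{BR} and \cite{Ra}. We prove it directly, by the method of \cite{Po1}.

\subsection{A Sturm Bound for Jacobi Forms}

In this subsection, implied constants depend only on $k$.

\begin{lem} \label{Sturm}
Let $D\geq2$ be an integer, let $E$ be a positive definite real quadratic space with $\dim E\leq2k-2$, and let $\Xi \subseteq E$ be a lattice with $Q(\Xi)\subseteq\frac{1}{D}\ZZ$. Suppose that
\begin{equation} \label{Phi}
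\Phi(\sigma,z)=\sum_{\xi\in\Xi}\ \sum_{0\leq\nu\in\frac{1}{D}\ZZ}b(\xi,\nu)\,\ee\big((\nu+Q(\xi))\sigma+(\xi,z)\big)
\end{equation}
converges absolutely and satisfies the Jacobi equations of weight $k$ for some $\rho_{M}$, and that $\beta:=\sup\|b(\xi,\nu)\|e^{-\nu}$ is finite. Then there is a pair $(\xi_{0},\nu_{0})$ with $\nu_{0}\ll\log D$ such that
\[
\|b(\xi,\nu)\| \ll D^{k}(1+\nu)^{k}\|b(\xi_{0},\nu_{0})\|\qquad\text{for all }\xi\text{ and }\nu.
\]
\end{lem}

\begin{proof}
We may assume that $\beta>0$. Write $t:=\im\sigma$ and $\alpha:=\im(z)/t \in E$, and put
\[
H(\sigma):=\sup_{z}\|\Phi(\sigma,z)\|e^{-2\pi tQ(\alpha)}.
\]
Since $\rho_{M}$ is unitary, \eqref{Jaceq} shows that $t^{k/2}H(\sigma)$ is invariant under $\SL_{2}(\ZZ)$. After multiplication by $e^{-2\pi tQ(\alpha)}$, the term of index $(\xi,\nu)$ in \eqref{Phi} has norm
\begin{equation} \label{term}
\|b(\xi,\nu)\|e^{-2\pi t(\nu+Q(\xi+\alpha))}.
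\end{equation}
Distinct points of $\Xi$ satisfy $Q(\xi-\xi')\geq1/D$. By comparing volumes, at most $(1+2\sqrt{jD})^{\dim E}$ of them satisfy $Q(\xi+\alpha) \leq j$. For $t\geq\frac{1}{2}$ it follows that
\[
H(\sigma)\leq\beta\sum_{\nu}e^{-\nu}\cdot\sup_{\alpha}\sum_{\xi}e^{-Q(\xi+\alpha)}\ll\beta D^{1+\frac{1}{2}\dim E}\leq\beta D^{k}.
\]
A point with $t\leq1$ is moved into this region by an element of $\SL_{2}(\ZZ)$, and every factor of automorphy at this point has absolute value at least $t$. Hence $H(\sigma)\ll\beta D^{k}t^{-k}$ for $t\leq1$.

Averaging over the real parts of $\sigma$ and $z$ shows that \eqref{term} is at most $\sup_{\im\sigma=t}H(\sigma)$. With $\alpha=-\xi$ and $t=1/(1+\nu)$ this gives
\begin{equation} \label{Hecke}
\|b(\xi,\nu)\|\ll\beta D^{k}(1+\nu)^{k}.
\end{equation}
Choose $(\xi_{0},\nu_{0})$ with $\|b(\xi_{0},\nu_{0})\|\geq\frac{1}{2}\beta e^{\nu_{0}}$. For this pair \eqref{Hecke} implies $e^{\nu_{0}} \ll D^{k}(1+\nu_{0})^{k}$, so that $\nu_{0}\ll\log D$. Inserting $\beta\leq2\|b(\xi_{0},\nu_{0})\|$ into \eqref{Hecke} gives the asserted bound.
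\end{proof}

\subsection{Induction on the Determinant}

We index the coefficients of $f$ by lattices rather than by matrices. Let $\Lambda$ be a finitely generated torsion-free $\OO$-module of rank at most $n$, with a positive semi-definite $\KK$-valued symmetric (resp.\ Hermitian) form. For $\mu\in\Hom_{\OO}(\Lambda,L^{*}/L)$ put
\[
a(\Lambda,\mu):=\sum_{x}c\big(\KK x(\Lambda)\big),
\]
summed over the $\Gamma$-orbits of $\OO$-linear maps $x:\Lambda \to L^{*}$ that preserve the forms and lift $\mu$. The coefficient of $q^{T}\fe_{\ul{\mu}}$ in $f$ is the case where $\Lambda=\OO^{n}$ has moment matrix $T$.

Let $\overline{\Lambda}$ be the quotient of $\Lambda$ by its radical. Only maps that induce an embedding of $\overline{\Lambda}$ contribute, and they form finitely many orbits. So if $a(\Lambda,\mu)\neq0$, then $\overline{\Lambda}$ embeds into $L^{*}$, the map $\mu$ factors through $\overline{\Lambda}$, and $a(\Lambda,\mu)=a(\overline{\Lambda},\mu)$. Fix a positive integer $N$ with $NL^{*} \subseteq L$, and let $\delta(\Lambda)$ be the Gram determinant of the $\ZZ$-lattice $\overline{\Lambda}$ for the pairing $N(\cdot,\cdot)$, with $\delta(0)=1$. It is a positive integer whenever $\overline{\Lambda}$ embeds into $L^{*}$.

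\begin{prop} \label{poly}
There is a constant $C$ such that $|a(\Lambda,\mu)| \leq C\delta(\Lambda)^{2n(2k+1)}$ for all $\Lambda$ and $\mu$. In particular, the coefficients of $f$ are bounded by a polynomial in $\tr T$.
\end{prop}

\begin{proof}
The second assertion follows from the first, since Hadamard's inequality gives $\delta(\OO^{n})=O\big((1+\tr T)^{2n}\big)$. For the first, we claim that there is $R\geq1$ with the following property: if $a(\Lambda,\mu)\neq0$ and $\delta:=\delta(\Lambda)>R$, then some pair $(\Lambda_{0},\mu_{0})$ satisfies
\begin{equation} \label{step}
\delta(\Lambda_{0})\leq\delta^{1-\frac{1}{2n}}\qquad\text{and}\qquad|a(\Lambda,\mu)|\leq\delta^{2k+1}|a(\Lambda_{0},\mu_{0})|.
\end{equation}
This suffices. Indeed, by Hermite's theorem there are finitely many classes of positive definite integral $\ZZ$-lattices of bounded rank and determinant. Each has finitely many compatible $\OO$-structures, as a generator of $\OO$ must act by a similitude with a given multiplier. Hence $|a(\Lambda,\mu)|$ has a bound $C$ on the pairs with $\delta(\Lambda) \leq R$, and \eqref{step} gives the proposition by induction on the integer $\delta$.

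To prove the claim we may assume that $\Lambda\neq0$ is positive definite. In what follows, implied constants depend only on $\KK$ and $L$, and $\#$ denotes the dual under $N(\cdot,\cdot)$.

\smallskip

\emph{Step 1: a sublattice of small determinant.} The lattice $\Lambda^{\#}$ has determinant $1/\delta$ and $\ZZ$-rank at most $dn$. By Minkowski's theorem it contains a vector $u\neq0$ with $Q(u)\ll\delta^{-1/(dn)}$. Put $\Lambda':=\Lambda\cap(\KK u)^{\perp}$. The projection of $\Lambda$ to $\KK u$ is dual to $\Lambda^{\#}\cap\KK u$, which contains $\OO u$. Therefore
\[
\delta':=\delta(\Lambda')=\delta\cdot\delta(\Lambda^{\#}\cap\KK u)\ll\delta\,Q(u)^{d}\ll\delta^{1-\frac{1}{n}}.
\]

The quotient $\Lambda/\Lambda'$ is projective of rank 1. Hence $\Lambda=\Lambda'\oplus\fb^{-1}v$ as a module, where $v\in\Lambda$ and $\fb\subseteq\OO$ is an ideal of least norm $m$ in its class. Thus $m\ll1$. If $\OO$ is principal, as in Case 1, then $\fb=\OO$ and $m=1$. In general $\fb\overline{\fb}=m\OO$, so $\fb L$ is an even lattice for the form $Q/m$, with dual $\fb L^{*}$, and $\Gamma$ acts trivially on $\fb L^{*}/\fb L$. Rescaling $Q$ changes neither $X^{\tor}$ nor $c$. So Proposition \ref{phiW} applies to $(\fb L,Q/m)$, and we denote the resulting series by $\phi_{W}^{\fb}$.

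\smallskip

\emph{Step 2: a Jacobi form with $a(\Lambda,\mu)$ among its coefficients.} For $\xi\in\KK\Lambda'$ and rational $\nu\geq0$, let $\Lambda_{\xi,\nu}$ be the module $\Lambda$ with the form that is unchanged on $\Lambda'$ and satisfies $v-\xi\perp\Lambda'$ and $Q(v-\xi)=m\nu$. Then
\begin{equation} \label{detxi}
\delta(\Lambda_{\xi,\nu})\asymp\delta'\nu^{d}\quad\text{for }\nu>0,\qquad\delta(\Lambda_{\xi,0})\leq\delta',
\end{equation}
the latter because $\overline{\Lambda_{\xi,0}}$ contains $\Lambda'$ with finite index. For $\eta\in\fb L^{*}/\fb L=\Hom_{\OO}(\fb^{-1}v,L^{*}/L)$, let $\mu_{\eta}$ agree with $\mu$ on $\Lambda'$ and with $\eta$ on $\fb^{-1}v$. Put
\[
b(\xi,\nu):=\sum_{\eta}a(\Lambda_{\xi,\nu},\mu_{\eta})\fe_{\eta}.
\]

A linear map $x:\Lambda \to L^{*}$ amounts to its restriction $x'$ to $\Lambda'$ and the vector $y=x(v)\in\fb L^{*}$. It preserves the form of $\Lambda_{\xi,\nu}$ exactly when $x'$ is isometric and $y=x'(\xi)+y_{2}$, with $y_{2} \perp x'(\Lambda')$ and $Q(y_{2})=m\nu$. Consequently the $b(\xi,\nu)$ are the coefficients, in the sense of \eqref{Phi} for the space $E=(\Lambda'_{\RR},Q/m)$, of the finite sum
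\[
\Phi(\sigma,z):=\sum_{x'}\phi^{\fb}_{\KK x'(\Lambda')}\big(\sigma,x'(z)\big).
\]
Here $x'$ runs over the $\Gamma$-orbits of isometric maps $\Lambda' \to L^{*}$ lifting $\mu|_{\Lambda'}$.

Since $y \in L^{*}$, only vectors $\xi\in\Xi:=(\Lambda')^{\#}$ occur. As $\delta'\Xi\subseteq\Lambda'$, both $Q(\Xi)/m$ and the occurring values $\nu=(Q(y)-Q(\xi))/m$ lie in $\frac{1}{D}\ZZ$, where $D:=2Nm\delta'\ll\delta$. Moreover $\dim E\leq d(n-1)\leq2k-2$. Proposition \ref{phiW} supplies the remaining hypotheses of Lemma \ref{Sturm}.

\smallskip

\emph{Step 3: the estimate.} The given pair $(\Lambda,\mu)$ equals $(\Lambda_{\xi,\nu},\mu_{\eta})$ for some $\xi$, $\nu$, and $\eta$, and $\nu\ll\delta$ by \eqref{detxi}. Lemma \ref{Sturm} provides $(\xi_{0},\nu_{0})$ with $\nu_{0}\ll\log2\delta$ and
\[
|a(\Lambda,\mu)|\leq\|b(\xi,\nu)\|\ll\delta^{2k}\|b(\xi_{0},\nu_{0})\|.
\]
Put $\Lambda_{0}:=\Lambda_{\xi_{0},\nu_{0}}$, and let $a(\Lambda_{0},\mu_{0})$ be largest in absolute value among the $|L^{*}/L|$ components of $b(\xi_{0},\nu_{0})$. By \eqref{detxi} and Step 1,
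\[
\delta(\Lambda_{0})\ll\delta^{1-\frac{1}{n}}(\log2\delta)^{d}\qquad\text{and}\qquad|a(\Lambda,\mu)|\ll\delta^{2k}|a(\Lambda_{0},\mu_{0})|.
\]
For large enough $\delta$ these two bounds imply \eqref{step}.
\end{proof}

\end{document}
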